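\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\wasc}{\mathrm{wasc}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\Wasc}{\mathrm{WAsc}}
\newcommand{\WMat}{\mathrm{WMat}}
\newcommand{\WPoset}{\mathrm{WPoset}}
\newcommand{\Boxx}{\mathrm{Box}}
\newcommand{\RR}{\mathcal{W}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}

\title{Weak ascent sequences, one descent set at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak ascent sequence, descent set, bivincular pattern, factorial poset, inversion sequence.}
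\subjclass[2020]{05A05, 05A19, 06A11}

\begin{document}

\begin{abstract}
B\'enyi, Claesson and Dukes proved that weak ascent sequences are in bijection with weak Fishburn permutations, a class of triangular binary matrices, weakly (3+1)-free factorial posets, and inversion sequences avoiding $\underline{10}0$. They also counted the sequences by length and weak ascents. We give short proofs of these results, for the same bijections. Once the descent set is fixed, the maps to permutations and inversion sequences need only the product rule, and the map to posets is an increasing relabeling of the alphabet. The counting formula comes from one geometric sum.
\end{abstract}

\maketitle

\section{Introduction}

Ascent sequences were introduced by Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BMCDK} as a common code for (2+2)-free posets, Fishburn permutations and Stoimenow matchings. Dukes and Parviainen~\cite{DP} added a class of triangular matrices to the list. B\'enyi, Claesson and Dukes~\cite{BCD} then found a parallel theory in which two equal adjacent letters also count as an ascent. The purpose of this paper is to simplify its proofs.

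Let $\N=\{0,1,2,\dots\}$, and let $[a,b]$ be the set of integers from $a$ to $b$. For a word $x=x_1\dots x_n$ over $\N$, a position $j\in[1,n-1]$ is a \emph{descent} if $x_j>x_{j+1}$ and a \emph{weak ascent} otherwise. We write $D(x)$ for the set of descents and $\wasc(x)$ for the number of weak ascents. Cutting $x$ at its weak ascents leaves strictly decreasing factors, called \emph{runs}. Their number $\run(x)$ is $1+\wasc(x)$ if $x$ is nonempty and $0$ if $x$ is empty. The definition of~\cite{BCD} can thus be put as follows.

\begin{definition}\label{def:was}
A word $x_1\dots x_n$ over $\N$ is a \emph{weak ascent sequence} if
\[
x_k\le\run(x_1\dots x_{k-1})\quad\text{for all }k\in[1,n].
\]
The set of these words is denoted by $\Wasc_n$.
\end{definition}

Figure~\ref{fig:maps} shows the sets and maps to be considered. They are defined in the sections indicated there, where we also follow statistics through the maps. Throughout, $n\geq 1$ unless stated otherwise.

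\begin{figure}[ht]
\[
\begin{array}{ccccc}
\RR_n & \xrightarrow{\ \Gamma\ (\S\ref{sec:perm})\ } & \Wasc_n & \xrightarrow{\ \phi\ (\S\ref{sec:inv})\ } & \II_n(\underline{10}0)\\[1ex]
&& \Big\uparrow\mathrlap{\scriptstyle\,\Omega\ (\S\ref{sec:mat})} &&\\[1.5ex]
&& \WMat_n & \xrightarrow{\ \Psi\ (\S\ref{sec:poset})\ } & \WPoset_n
\end{array}
\]
\caption{The five families and the maps between them.}\label{fig:maps}
\end{figure}

\begin{theorem}[\cite{BCD}]\label{thm:main}
The four maps in Figure~\ref{fig:maps} are bijections, and $\phi$ preserves descent sets. The number of weak ascent sequences of length $n$ with $k$ weak ascents is $a_{n,k+1}$, where $a_{0,0}=1$ and, for $n,k\ge1$, we have $a_{n,0}=a_{0,k}=0$ and
\begin{equation}\label{eq:rec}
a_{n,k}=\sum_{i=0}^{n}\sum_{j=0}^{k-1}(-1)^j\binom{k-j}{i}\binom{i}{j}a_{n-i,k-j-1}.
\end{equation}
\end{theorem}

Parts of this theorem have been reproved in the more general setting of difference ascent sequences. Dukes and Sagan~\cite{DS} gave a direct proof for the matrices, and Cerbai, Claesson and Sagan~\cite{CCS} factored the permutation bijection through modified sequences. The closest work to ours is that of Zang and Zhou~\cite{ZZ}, who treat permutations and posets. For each of these two classes they define active elements recursively, compare the resulting class with the pattern class, and prove a lemma on deleting and restoring the largest element. An induction then shows that the number of active elements keeps pace with the number of weak ascents.

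We keep their reformulations of the two avoidance conditions, but need neither the recursive definitions, nor the deletion lemmas, nor the inductions. These are called for because the number of choices at each step depends on the descents made so far. That dependence disappears if the descent set is fixed in advance, a familiar device in permutation enumeration (see~\cite[\S1.4]{Stanley}). For $S\subseteq[1,n-1]$ put
\[
m_k=k-|S\cap[1,k-2]|\quad\text{and}\quad \Boxx(S)=[0,m_1-1]\times\dots\times[0,m_n-1].
\]
If $D(x)=S$, then $\run(x_1\dots x_{k-1})=m_k-1$. So Definition~\ref{def:was} says that
\begin{equation}\label{eq:box}
\{x\in\Wasc_n: D(x)=S\}=\{x\in\Boxx(S):D(x)=S\}.
\end{equation}
For permutations and inversion sequences we code a larger set of objects by the whole box, and then check that the code respects descents. For posets we simply relabel $\N$ as $\N\setminus S$. This replaces the inductive construction of~\cite{ZZ}, and also the column-splitting algorithm that inverts $\Psi$ in~\cite{BCD}. All proofs are self-contained.

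\section{Permutations avoiding a bivincular pattern}\label{sec:perm}

A permutation $\pi$ of $[1,n]$ is a \emph{weak Fishburn permutation} if it has no subsequence $\pi_i\pi_{i+1}\pi_k\pi_\ell$ with $\pi_k<\pi_\ell=\pi_i-1$ and $\pi_i<\pi_{i+1}$. Let $\RR_n$ be the set of these permutations.

An entry is an \emph{ascent bottom} if the next entry is larger. Call the entry $a$ \emph{blocked} if $\pi$ has a subsequence $a,t,a-1$ with $t<a-1$. This property depends only on the order of the entries $1,\dots,a$. The forbidden subsequence consists of two independent conditions on $a=\pi_i$, and so
\begin{equation}\label{eq:W}
\pi\in\RR_n\iff\text{no blocked entry of $\pi$ is an ascent bottom.}
\end{equation}
Define $\Gamma(\pi)=x_1\dots x_n$, where $x_k$ is the number of unblocked entries that are smaller than $k$ and lie to its left. Both~\eqref{eq:W} and this formula appear, in terms of active elements, in~\cite[\S2]{ZZ}.

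\begin{example}\label{ex:run}
We use the running example of~\cite{BCD}. The blocked entries of $\pi=62754138$ are $4$ and $6$, and neither is an ascent bottom. We find $\Gamma(\pi)=00211015$, whose descents are $3$ and $5$.
\end{example}

A \emph{site} of a permutation is a gap between adjacent entries, or one of the two ends.

\begin{theorem}\label{thm:perm}
The map $\Gamma:\RR_n\to\Wasc_n$ is a bijection. The entry $j+1$ is blocked in $\pi$ if and only if $j$ is a descent of $\Gamma(\pi)$.
\end{theorem}

\begin{proof}
Put $B(\pi)=\{j: j+1\text{ is blocked in }\pi\}$. Fix $S\subseteq[1,n-1]$, and let $X$ be the set of permutations of $[1,n]$ with no ascent bottom in $S+1=\{j+1:j\in S\}$. By~\eqref{eq:W}, a permutation with $B(\pi)=S$ lies in $\RR_n$ exactly when it lies in $X$.

Build a permutation by inserting $1,2,\dots,n$ in turn. An entry ends up as an ascent bottom exactly when some insertion is made directly after it. So $X$ is obtained by using only the leftmost site and the sites that follow entries outside $S+1$. There are $m_k$ such sites when $k$ is inserted. Number them $0,1,\dots$ from the left, and let $x_k$ be the number of the one used. Then $\pi\mapsto x$ is a bijection from $X$ to $\Boxx(S)$.

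Just after $j$ is inserted, the site directly before $j$ has number $x_j$, since nothing to its left has changed. The entry $j+1$ is blocked exactly when it goes strictly to the left of this site, that is, when $x_{j+1}<x_j$. Hence $B(\pi)=D(x)$.

By~\eqref{eq:box}, our bijection therefore matches the $\pi\in\RR_n$ having $B(\pi)=S$ with the $x\in\Wasc_n$ having $D(x)=S$. For these $\pi$ the entries outside $S+1$ are the unblocked ones, so $x=\Gamma(\pi)$. Now take the union over $S$.
\end{proof}

A site of $\pi\in\RR_n$ is \emph{active} if inserting $n+1$ there gives a member of $\RR_{n+1}$. By~\eqref{eq:W}, the active sites are the leftmost site and those following unblocked entries. These are the sites numbered in the proof. So $x_k$ is the label of the active site that receives $k$, which is how $\Gamma$ is defined in~\cite{BCD}. Since $n+1-|D(x)|=2+\wasc(x)$, we also recover the following statistics.

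\begin{corollary}
If $x=\Gamma(\pi)$, then $\pi$ has $2+\wasc(x)$ active sites, and the site directly before $n$ has label $x_n$.
\end{corollary}

The summand $2$ is present in the proof of the corresponding theorem in~\cite{BCD}, although the statement in the arXiv version omits it.

\section{Upper-triangular binary matrices}\label{sec:mat}

The argument in this section is that of Dukes and Sagan~\cite[\S2]{DS}, and the description by runs behind it is already mentioned in~\cite{BCD}. We include it for completeness and to prepare for the posets.

Let $\WMat_n$ consist of the square upper-triangular 0/1-matrices with $n$ ones and no zero column, in which the highest one of each column is in a row no lower than the lowest one of the next column. Number the ones of $A\in\WMat_n$ from $1$ to $n$, taking the columns from left to right and reading each upwards. Define $\Omega(A)=x_1\dots x_n$, where the $k$th one is in row $x_k+1$. The recursive definition in~\cite{BCD} erases the ones in the opposite order and records their rows, so it gives the same map.

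For any word $x$, let $c_k=\run(x_1\dots x_k)$ be the index of the run containing $x_k$.

\begin{lemma}\label{lem:tri}
A word $x$ over $\N$ is a weak ascent sequence if and only if $x_k<c_k$ for all $k$.
\end{lemma}

\begin{proof}
If $x_k$ begins a run, this is the inequality of Definition~\ref{def:was}. For the other letters of the run, both inequalities follow from the one for its first letter.
\end{proof}

\begin{theorem}\label{thm:mat}
The map $\Omega:\WMat_n\to\Wasc_n$ is a bijection. If $x=\Omega(A)$, then the $k$th one of $A$ is in position $(x_k+1,c_k)$.
\end{theorem}

\begin{proof}
Read upwards, a nonzero column is the same thing as a nonempty strictly decreasing word. The condition on adjacent columns says that each of these words ends with a letter no larger than the first letter of the next. Equivalently, the words are the runs of their concatenation $x$. So the ones are in the positions $(x_k+1,c_k)$ of a $c_n\times c_n$ array. By Lemma~\ref{lem:tri}, these positions form an upper-triangular matrix exactly when $x\in\Wasc_n$.
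\end{proof}

\begin{corollary}
If $x=\Omega(A)$, then $A$ has dimension $1+\wasc(x)$, and the sum of row $j+1$ is the number of copies of $j$ in $x$. The sum of the last column is the length of the last run of $x$, and the highest one of that column is in row $x_n+1$.
\end{corollary}

\section{Weakly (3+1)-free factorial posets}\label{sec:poset}

An \emph{inversion sequence} is a word $e_1\dots e_n$ with $0\le e_k<k$ for all $k$. Following Claesson and Linusson~\cite{CL}, a poset $P$ on $[1,n]$ is \emph{factorial} if $i<_Pj$ implies $i<j$, and $i<j<_Pk$ implies $i<_Pk$. In other words, there is an inversion sequence $e$, the \emph{code} of $P$, such that
\[
i<_Pk\iff i\le e_k.
\]
Every inversion sequence is the code of a factorial poset, transitivity being the chain of inequalities $i\le e_j<j\le e_k$.

A \emph{special 3+1} in $P$ consists of elements $i<j<j+1<k$ such that $i<_Pj<_Pk$ and $j+1$ is incomparable with the other three. The poset is \emph{weakly (3+1)-free} if it has none, and $\WPoset_n$ is the set of such factorial posets on $[1,n]$. Let $\JJ_n$ be the set of inversion sequences $e$ of length $n$ that have no letter in $D(e)$. The next lemma restates a characterization from~\cite[\S3]{ZZ}.

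\begin{lemma}\label{lem:poset}
A factorial poset lies in $\WPoset_n$ if and only if its code lies in $\JJ_n$.
\end{lemma}

\begin{proof}
In a special 3+1 we have $e_{j+1}<i\le e_j$ and $j\le e_k<j+1$, so the letter $e_k=j$ is in $D(e)$. Conversely, let $e_k=j\in D(e)$. Then $e_{j+1}<e_j<j=e_k<k$, which forces $k>j+1$, and $e_j,j,j+1,k$ form a special 3+1.
\end{proof}

For $A\in\WMat_n$, the relation $\Psi(A)$ on $[1,n]$ puts $i$ below $k$ when the column index of the $i$th one is less than the row index of the $k$th one. By Theorem~\ref{thm:mat}, with $x=\Omega(A)$, this means that $c_i\le x_k$.

\begin{example}
For $x=00211015$ we have $\N\setminus D(x)=\{0,1,2,4,6,7,\dots\}$. Replacing the letters $0,1,2,3,4,5$ by $0,1,2,4,6,7$ gives $00211017\in\JJ_8$. As we now show, this is the code of the poset that corresponds to $x$.
\end{example}

\begin{theorem}\label{thm:poset}
The map $\Psi:\WMat_n\to\WPoset_n$ is a bijection.
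\end{theorem}

\begin{proof}
Fix $S\subseteq[1,n-1]$, and list $\N\setminus S$ as $s_0<s_1<\cdots$. Setting $e_k=s_{x_k}$ gives a bijection from the words $x$ over $\N$ with descent set $S$ to the words $e$ over $\N\setminus S$ with descent set $S$. For such words $c_i=i-|S\cap[1,i-1]|$, which is the number of elements of $\N\setminus S$ less than $i$. Therefore
\begin{equation}\label{eq:galois}
c_i\le x_k\iff i\le e_k\qquad\text{for all }i,k\in[1,n].
\end{equation}
By Lemma~\ref{lem:tri}, the case $i=k$ says that $x$ is a weak ascent sequence exactly when $e$ is an inversion sequence. Taking the union over $S$, we get a bijection $x\mapsto e$ from $\Wasc_n$ to $\JJ_n$. The general case of~\eqref{eq:galois} says that $\Psi(\Omega^{-1}(x))$ is the factorial poset with code $e$. Lemma~\ref{lem:poset} and Theorem~\ref{thm:mat} complete the proof.
\end{proof}

The proof gives the inverse explicitly. If $P$ has code $e$, then the $k$th one of $\Psi^{-1}(P)$ is in row $|[0,e_k]\setminus D(e)|$ and column $|[0,k-1]\setminus D(e)|$. A \emph{level} of $P$ is a maximal set of elements having the same strict downset, that is, the same value of $e_k$. Since the relabeling is injective and fixes $0$, we obtain the following.

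\begin{corollary}
The levels of $\Psi(A)$ correspond to the nonzero rows of $A$, and its minimal elements correspond to the ones in the first row.
\end{corollary}

We saw in Lemma~\ref{lem:poset} that $e_k=j\in D(e)$ forces $k>j+1$. Hence $\JJ_n$ is the set of inversion sequences with $e_k\notin D(e_1\dots e_{k-1})$ for all $k$. This set is called $\II_n(D)$ in~\cite{BCD}, where the equality $|\II_n(D)|=|\Wasc_n|$ is stated without a formal proof. It has been proved above along the way.

\section{Inversion sequences and enumeration}\label{sec:inv}

Auli and Elizalde~\cite{AE} studied the set $\II_n(\underline{10}0)$ of inversion sequences of length $n$ with no indices $j$ and $k>j+1$ such that $e_j>e_{j+1}=e_k$. The map $\phi$ of~\cite{BCD} produces $e=\phi(x)$ from left to right. To find $e_k$, delete from $[0,k-1]$ the letters $e_{j+1}$ with $j\in D(e_1\dots e_{k-1})$, and take the remaining element of rank $x_k$. Ranks are counted upwards from $0$. For instance, $\phi(00211015)=00212037$.

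\begin{theorem}\label{thm:inv}
The map $\phi:\Wasc_n\to\II_n(\underline{10}0)$ is a well-defined bijection that preserves descent sets.
\end{theorem}

\begin{proof}
Fix $S\subseteq[1,n-1]$, and let $Y$ be the set of inversion sequences obtained by choosing $e_k$, for $k=1,\dots,n$, from
\[
L_k=[0,k-1]\setminus\{e_{j+1}: j\in S\cap[1,k-2]\}.
\]
An inversion sequence with descent set $S$ avoids $\underline{10}0$ exactly when it lies in $Y$. The deleted letters are distinct, because a deleted letter is never chosen again. So $|L_k|=m_k$, and recording the rank $x_k$ of $e_k$ in $L_k$ is a bijection from $Y$ to $\Boxx(S)$.

We get $L_{k+1}$ from $L_k$ by adding $k$ and possibly removing $e_k$. Both sets therefore have the same $x_k$ elements below $e_k$, and so $e_{k+1}<e_k$ if and only if $x_{k+1}<x_k$. Thus $D(e)=D(x)$. By~\eqref{eq:box}, the avoiders with descent set $S$ are matched with the weak ascent sequences with descent set $S$, and on these the map $x\mapsto e$ is $\phi$. Take the union over $S$.
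\end{proof}

It remains to count. The proof of~\eqref{eq:rec} in~\cite{BCD} appends a decreasing word to a shorter sequence, marks some of its letters, and sieves over several kinds of marked sequences. We keep the appended word, but replace the marks and the case analysis by a weight.

\begin{theorem}\label{thm:count}
For $n,k\ge0$, the number of weak ascent sequences of length $n$ with $k$ runs is $a_{n,k}$.
\end{theorem}

\begin{proof}
Call this number $b_{n,k}$. It has the same initial values as $a_{n,k}$. Let $x$ be a nonempty word with $r$ runs, the last of length $\ell$. Consider the factorizations $x=yt$ in which $t$ is strictly decreasing or empty. There is one for each length $|t|\in[0,\ell]$, and $y$ has $r$ runs unless $|t|=\ell$, when it has $r-1$. Hence
\[
\sum_{x=yt}u^{\run(y)+1}(1-u)^{|t|}
=u^{r+1}\sum_{i=0}^{\ell-1}(1-u)^i+u^r(1-u)^\ell=u^r.
\]
Now sum over $x\in\Wasc_n$, where $n\geq1$. The letters of $t$ decrease, while the bounds in Definition~\ref{def:was} do not. So $yt$ is a weak ascent sequence exactly when $y$ is one and the letters of $t$ lie in $[0,\run(y)]$. This gives
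\begin{equation}\label{eq:poly}
\sum_{k\ge0}b_{n,k}u^k=\sum_{i=0}^n\sum_{m\ge0}b_{n-i,m}\binom{m+1}{i}u^{m+1}(1-u)^i.
\end{equation}
Expand $(1-u)^i=\sum_j(-1)^j\binom ij u^j$ and take the coefficient of $u^k$, so that $m=k-j-1$. The result is the recurrence~\eqref{eq:rec} for $b_{n,k}$.
\end{proof}

A nonempty word with $k$ weak ascents has $k+1$ runs, so Theorems~\ref{thm:perm}, \ref{thm:mat}, \ref{thm:poset}, \ref{thm:inv} and~\ref{thm:count} together prove Theorem~\ref{thm:main}.

\section{Concluding remarks}

Let $G(u,z)=\sum_{n,k\ge0}a_{n,k}u^{k+1}z^n$. Multiplying~\eqref{eq:poly} by $uz^n$ and summing over $n\ge1$ gives $G(u,z)-u=u\bigl(G(u(1+z-uz),z)-u\bigr)$, that is,
\[
G(u,z)=u(1-u)+u\,G\bigl(u(1+z-uz),z\bigr).
\]
This is the functional equation that Auli and Elizalde~\cite[Proposition~3.12]{AE} obtained from a generating tree.

The proof of Theorem~\ref{thm:perm} also covers ordinary ascent sequences. Count $j$ as a descent when $x_{j+1}\le x_j$, and call $a$ blocked whenever it lies to the left of $a-1$. Then~\eqref{eq:box} describes ascent sequences and~\eqref{eq:W} describes Fishburn permutations. The entry $j+1$ is now blocked exactly when it goes weakly to the left of the site before $j$. The rest of the argument is unchanged, and it yields the bijection of~\cite{BMCDK}.

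\end{document}
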